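\documentclass[a4paper,11pt,oneside]{amsart}

\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{amsmath,amssymb,amsthm,mathtools,enumerate}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{cor}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\DeclareMathOperator{\Cl}{Cl}
\DeclareMathOperator{\cone}{cone}
\DeclareMathOperator{\Supp}{Supp}
\DeclareMathOperator{\ddiv}{div}
\newcommand{\K}{\mathbb{K}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Om}{\mathcal{O}}
\newcommand{\Vm}{\mathcal{V}}
\newcommand{\Cm}{\mathcal{C}}
\newcommand{\Fm}{\mathcal{F}}
\newcommand{\Dm}{\mathcal{D}}
\newcommand{\Mm}{\mathcal{M}}
\newcommand{\Nm}{\mathcal{N}}

\begin{document}

\title[The $A_k$-criterion for spherical varieties]{A short proof of the $A_k$-criterion for spherical varieties}
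\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Gagliardi has determined, in terms of colored fans, the spherical
varieties in which every set of $k$ points has an affine open
neighbourhood. His proof rests on Cox rings, bunched rings, and a Gale
duality for colored fans. We give a short proof which needs none of
these. To a point of an arbitrary normal variety we attach the cone of
classes of effective divisors avoiding it, and we show that finitely many
points have a common affine neighbourhood exactly when the relative
interiors of their cones meet. For a spherical variety, these cones are
computed by choosing a highest weight vector.
\end{abstract}

\maketitle

\section{Introduction}
\label{sec:int}

The ground field $\K$ is algebraically closed of characteristic zero.
Varieties are irreducible and separated, and $k$ is a positive integer.

\begin{definition}
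A variety has the \emph{$A_k$-property} if each of its subsets with at
most $k$ points lies in an affine open subset.
\end{definition}

Among normal varieties, the $A_2$-property singles out the closed
subvarieties of toric varieties (see \cite{wlo93}), and the
$A_k$-properties for all $k$ together single out the quasi-projective
ones (see \cite{wlo99, ben13}). For spherical varieties, Gagliardi
\cite{gag} has expressed each of these properties combinatorially.
The purpose of this paper is to give a simpler proof of his result.

Let $G$ be a connected reductive group with Borel subgroup $B$. Let
$G/H \hookrightarrow X$ be a \emph{spherical embedding}, that is, $X$ is
a normal $G$-variety with an open $B$-orbit, and $G/H$ is its open
$G$-orbit. The $B$-stable prime divisors in $X$ form a finite set
$\Delta = \Gamma \sqcup \Dm$, where $\Gamma$ consists of the $G$-stable
ones and the elements of $\Dm$ are the \emph{colors}. Let $\Mm$ be the
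lattice of weights $\chi$ of $B$-eigenfunctions $f_\chi \in \K(X)$, and
let $\Nm_\Q$ be the dual of $\Mm_\Q \coloneqq \Mm \otimes \Q$.
Orders of vanishing define a map $\rho\colon \Delta \to \Nm_\Q$ by
$\langle \rho(D), \chi\rangle \coloneqq \nu_D(f_\chi)$.
For a $G$-orbit $Y \subseteq X$, put
\[
I_Y \coloneqq \{D \in \Delta : Y \subseteq D\}, \qquad
(\Cm_Y, \Fm_Y) \coloneqq (\cone(\rho(I_Y)),\, I_Y \cap \Dm).
\]
The \emph{colored cones} $(\Cm_Y, \Fm_Y)$ make up the \emph{colored fan}
$\Sigma$ of $X$. Following \cite{gag}, we consider the set
\[
\Sigma^\sharp \coloneqq
\{\cone([\Delta \setminus I]) : I \subseteq \Delta,\
(\cone(\rho(I)), I \cap \Dm) \in \Sigma\}
\]
of cones in $\Cl(X)_\Q \coloneqq \Cl(X) \otimes \Q$. Square brackets
always denote classes in $\Cl(X)_\Q$, and $\tau^\circ$ is the relative
interior of a cone $\tau$.

\begin{theorem}[{\cite[Theorem~1.2]{gag}}]
\label{th:ak}
A spherical embedding $G/H \hookrightarrow X$ with colored fan $\Sigma$
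has the $A_k$-property if and only if
$\tau_1^\circ \cap \dots \cap \tau_k^\circ \ne \emptyset$
for all $\tau_1, \dots, \tau_k \in \Sigma^\sharp$.
\end{theorem}

We also reprove the two companion statements for $k = 2$.

\begin{definition}
Colored cones $(\Cm_1, \Fm_1)$ and $(\Cm_2, \Fm_2)$ \emph{intersect in a
common face} if $(\Cm_1 \cap \Cm_2, \Fm_1 \cap \Fm_2)$ is a face of both.
Here the \emph{faces} of $(\Cm, \Fm)$ are the pairs
$(\Cm_0, \Fm \cap \rho^{-1}(\Cm_0))$ with $\Cm_0$ a face of $\Cm$.
\end{definition}

\begin{theorem}[{\cite[Theorem~1.4]{gag}}]
\label{th:a2}
A spherical embedding has the $A_2$-property if and only if its colored
cones pairwise intersect in a common face.
\end{theorem}

\begin{cor}[{\cite[Corollary~1.5]{gag}}]
\label{cor:horo}
The $A_2$-property holds for all horospherical embeddings.
\end{cor}

The only earlier proof of Theorem~\ref{th:ak} known to us is the original
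one. It develops a Gale duality for colored fans and compares it with the
theory of bunched rings, from which a criterion for the $A_k$-property is
imported. The comparison uses generators of the Cox ring of a spherical
variety, auxiliary embeddings with prescribed colored fans, and
Sumihiro's equivariant Chow lemma. Varieties with nonconstant units
require a further reduction.

We replace all of this by an elementary statement in which no group
occurs. By a \emph{divisor} on a normal variety $X$ we mean a Weil
divisor with rational coefficients. For $x \in X$, consider the convex
cone
\[
\tau_x \coloneqq
\{[E] : \text{$E$ is an effective divisor with $x \notin \Supp E$}\}
\subseteq \Cl(X)_\Q .
\]

\begin{theorem}
\label{th:gen}
Points $x_1, \dots, x_k$ of a normal variety have a common affine open
neighbourhood if and only if
$\tau_{x_1}^\circ \cap \dots \cap \tau_{x_k}^\circ \ne \emptyset$.
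\end{theorem}

Nothing is assumed here about the units, the class group, or the Cox ring
(see Definition~\ref{def:relint} for relative interiors in infinite
dimension). The proof is given in Section~\ref{sec:aff}. To obtain
Theorem~\ref{th:ak}, it remains to see that
$\Sigma^\sharp = \{\tau_x : x \in X\}$ for spherical $X$, which is the
content of Lemma~\ref{le:index} and Proposition~\ref{prop:cone}.

Several of the ideas have been used before. Conditions on relative
interiors of cones in $\Cl(X)_\Q$ go back to Berchtold and Hausen
\cite{bh04}. For a variety arising from a bunched ring, the $\tau_x$ are
orbit cones, and Theorem~\ref{th:gen} is a pointwise form of
\cite[Exercise~3.5(4)]{adhl}, the criterion quoted in \cite{gag}.
Absorbing poles into the boundary of an affine open set, and gluing such
sets by means of an ample Weil divisor, are standard techniques; compare
\cite[Lemma~2.7]{hau04} and \cite[Lemma~2]{wlo99}. Monoids analogous to
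$\tau_x$ appear in work on automorphisms of toric varieties
(see \cite{baz13, as26}). For smooth complete toroidal varieties, Chernov
and Rolgin \cite[Proposition~3]{cr26} prove the monoid version of
Proposition~\ref{prop:cone} by essentially the highest weight argument
used below. Section~\ref{sec:a2} is a colored variant of the separation
argument behind Gale duality in \cite[2.2.3]{adhl} and
\cite[Section~4]{gag}. Our contribution is the direct proof of
Theorem~\ref{th:gen} for all normal varieties and the resulting route to
Theorem~\ref{th:ak}. No result from the works named in this paragraph is
used in the proofs.

\section{Orbits and colored cones}
\label{sec:cf}

Let $G/H \hookrightarrow X$ be a spherical embedding with colored fan
$\Sigma$. The $G$-invariant $\Q$-valued valuations of $\K(X)$, evaluated
on the functions $f_\chi$, form the \emph{valuation cone}
$\Vm \subseteq \Nm_\Q$. In particular, $\rho(\Gamma) \subseteq \Vm$. The
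embedding is \emph{horospherical} if $\Vm = \Nm_\Q$. We need the
following part of the Luna-Vust theory.

\begin{theorem}[{\cite{lv83}, \cite[Section~3]{kno91}}]
\label{th:lv}
The variety $X$ has finitely many $G$-orbits, and the following
statements hold.
\begin{enumerate}[(i)]
\item Distinct $G$-orbits have distinct colored cones.
\item A face $(\Cm_0, \Fm_0)$ of an element of $\Sigma$ lies in $\Sigma$
whenever $\Cm_0^\circ$ meets $\Vm$.
\item No point of $\Vm$ lies in $\Cm^\circ$ for two different
$(\Cm, \Fm) \in \Sigma$.
\end{enumerate}
\end{theorem}

Each $D \in \Gamma$ is the closure of a $G$-orbit, whose colored cone is
$(\cone(\rho(D)), \emptyset)$, while the open orbit has the colored cone
$(0, \emptyset)$. By (i), the vectors $\rho(D)$ with $D \in \Gamma$ are
therefore nonzero and span pairwise distinct rays.

We check that the only subsets $I$ occurring in the definition of
$\Sigma^\sharp$ are the $I_Y$. For a $G$-orbit $Y$, write
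$\tau_Y \coloneqq \cone([\Delta \setminus I_Y])$.

\begin{lemma}
\label{le:index}
If $I \subseteq \Delta$ and
$(\Cm, \Fm) \coloneqq (\cone(\rho(I)), I \cap \Dm)$ lies in $\Sigma$,
then
\[
I = \Fm \cup \{D \in \Gamma : \rho(D) \in \Cm\}.
\]
Consequently,
$\Sigma^\sharp = \{\tau_Y : \text{$Y$ is a $G$-orbit in $X$}\}$.
\end{lemma}

\begin{proof}
For the first claim, we only have to show that every $D \in \Gamma$ with
$\rho(D) \in \Cm$ belongs to $I$. Let $(\Cm_0, \Fm_0)$ be the face of
$(\Cm, \Fm)$ with $\rho(D) \in \Cm_0^\circ$. By
Theorem~\ref{th:lv}(ii) and (iii), it equals
$(\cone(\rho(D)), \emptyset)$. Being a face of $\cone(\rho(I))$, the ray
$\Cm_0$ is spanned by $\rho(D')$ for some $D' \in I$. Since
$\Fm_0 = \emptyset$, we have $D' \in \Gamma$, and hence $D' = D$.

Thus $(\Cm, \Fm)$ determines $I$, so that
$(\Cm, \Fm) = (\Cm_Y, \Fm_Y)$ forces $I = I_Y$.
\end{proof}

\section{Affine neighbourhoods in normal varieties}
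\label{sec:aff}

In this section, $X$ is an arbitrary normal variety. For a divisor $E$,
we write $X_E \coloneqq X \setminus \Supp E$, and we say that $E$
\emph{avoids} $x$ if $x \in X_E$.

\begin{definition}
\label{def:relint}
Let $\tau$ be a convex cone in a $\Q$-vector space. Its
\emph{relative interior} $\tau^\circ$ consists of those $w \in \tau$ such
that for every $v \in \tau$ there is a rational $\varepsilon > 0$ with
$w - \varepsilon v \in \tau$.
\end{definition}

For $\tau = \cone(v_1, \dots, v_n)$, testing with $v = v_1 + \dots + v_n$
shows that $\tau^\circ$ is the set of sums $\sum a_j v_j$ with all
$a_j > 0$. This is the usual relative interior.

\begin{remark}
\label{rem:pure}
It is well known that every nonempty affine open $U \subseteq X$ equals
$X_A$ for some effective divisor $A$, possibly zero. Indeed, suppose that
$X \setminus U$ had a component $Z$ of codimension at least $2$, and take
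an affine open $W \subseteq X$ which meets $Z$ but no other component.
Then $W \setminus Z = W \cap U$ is affine by separatedness and has the
same regular functions as $W$ by normality. Hence $W \setminus Z = W$,
which is absurd.
\end{remark}

\begin{lemma}
\label{le:int}
Let $x \in X$. Then $\tau_x^\circ$ is the set of classes of effective
divisors $E$ such that $X_E$ is an affine neighbourhood of $x$.
\end{lemma}

\begin{proof}
Both inclusions come from one construction. Let $A$ and $F$ be effective
divisors avoiding $x$, with $U \coloneqq X_A$ affine. Choose
$f \in \Om(U)$ which vanishes on $U \cap \Supp F$ but not at $x$, and put
\[
A' \coloneqq A + \eta \ddiv(f),
\]
where the rational number $\eta > 0$ is so small that every component of
$A$ keeps a positive coefficient. On $U$, we have
$A' = \eta\ddiv(f) \ge 0$. Therefore $A'$ is effective,
$X_{A'} = \{u \in U : f(u) \ne 0\}$ is an affine neighbourhood of $x$,
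and
\[
[A'] = [A], \qquad \Supp F \subseteq \Supp A'.
\]

Now let $A$ be any effective divisor such that $X_A$ is an affine
neighbourhood of $x$. For every effective $F$ avoiding $x$ and small
$\varepsilon > 0$, the divisor $A' - \varepsilon F$ is effective and
avoids $x$, so that $[A] - \varepsilon [F] \in \tau_x$. This shows
$[A] \in \tau_x^\circ$.

Conversely, let $w \in \tau_x^\circ$. By Remark~\ref{rem:pure}, a divisor
$A$ as in the last paragraph exists. By Definition~\ref{def:relint}, we
can write $w = \varepsilon [A] + [F]$ with $\varepsilon > 0$ and an
effective $F$ avoiding $x$. Then $E \coloneqq \varepsilon A' + F$ is
effective of class $w$, and $X_E = X_{A'}$.
\end{proof}

We recall a basic fact from \cite[4.5.2--4.5.4]{ega2}: if a variety is
covered by affine open sets which are the nonvanishing loci of global
sections of one line bundle, then this bundle is ample, and every finite
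subset of the variety has an affine open neighbourhood.

\begin{proof}[Proof of Theorem~\ref{th:gen}]
A common affine open neighbourhood of $x_1, \dots, x_k$ has the form
$X_A$ with $A$ effective by Remark~\ref{rem:pure}. Then $[A]$ lies in
every $\tau_{x_i}^\circ$ by Lemma~\ref{le:int}.

Conversely, let $w$ lie in every $\tau_{x_i}^\circ$. Lemma~\ref{le:int}
provides effective divisors $E_i$ of class $w$ such that $X_{E_i}$ is an
affine neighbourhood of $x_i$. After multiplying them by a common
positive integer, we may assume that they have integer coefficients and
that $E_i = E_1 + \ddiv(s_i)$ with $s_i \in \K(X)^*$. As
$E_1 = -\ddiv(s_i)$ on $X_{E_i}$, the divisor $E_1$ is Cartier on the
open set $X' \coloneqq X_{E_1} \cup \dots \cup X_{E_k}$. Each $s_i$ is a
global section of $\Om_{X'}(E_1)$ with nonvanishing locus $X_{E_i}$. By
the fact just recalled, $x_1, \dots, x_k$ lie in an affine open subset
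of $X'$.
\end{proof}

\section{Proof of Theorem~\ref{th:ak}}
\label{sec:ak}

We return to a spherical embedding $G/H \hookrightarrow X$. Every line
bundle on a normal $G$-variety has a positive power which is
$G$-linearizable, and the global sections of a $G$-linearized line bundle
form a rational $G$-module (see
\cite[Proposition~2.4 and Lemma~2.5]{kklv}). We apply this to the smooth
locus of $X$, whose complement has codimension at least $2$. It follows
that every effective divisor on $X$ has a positive multiple $E$ with
integer coefficients such that the space
\[
V_E \coloneqq \{s \in \K(X)^* : E + \ddiv(s) \ge 0\} \cup \{0\}
\]
carries a rational $G$-module structure $(g, s) \mapsto g * s$ with
\begin{equation}
\label{eq:lin}
E + \ddiv(g * s) = g\,(E + \ddiv(s))
\qquad \text{for $g \in G$ and $0 \ne s \in V_E$.}
\end{equation}
Taking $s = 1$, we see that translation by $g$ preserves the class of
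every effective divisor.

\begin{prop}
\label{prop:cone}
For every $G$-orbit $Y \subseteq X$ and every $x \in Y$, we have
$\tau_x = \tau_Y$.
\end{prop}

\begin{proof}
For $D \in \Delta \setminus I_Y$, there is $g \in G$ with
$g^{-1}x \notin D$, so that $[D] = [gD] \in \tau_x$. Hence
$\tau_Y \subseteq \tau_x$.

Conversely, let $E$ be an effective divisor avoiding $x$. To show
$[E] \in \tau_Y$, we may pass to a multiple for which \eqref{eq:lin}
holds. The elements of $V_E$ are functions regular at $x$, and
$1 \in V_E$. By complete reducibility, $V_E$ is spanned by the
$G$-translates of its $B$-eigenvectors. Thus $(g * s)(x) \ne 0$ for some
$g \in G$ and some $B$-eigenvector $s \in V_E$. By \eqref{eq:lin}, the
effective divisor $F \coloneqq E + \ddiv(s)$ is $B$-stable and avoids the
point $g^{-1}x \in Y$. As $B$ is connected, all components of $F$ lie in
$\Delta \setminus I_Y$, and $[E] = [F] \in \tau_Y$.
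\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:ak}]
Lemma~\ref{le:index} and Proposition~\ref{prop:cone} give
$\Sigma^\sharp = \{\tau_x : x \in X\}$. Now apply Theorem~\ref{th:gen} to
all $k$-tuples of points of $X$.
\end{proof}

\section{Proof of Theorem~\ref{th:a2}}
\label{sec:a2}

Two more standard facts are needed to translate the case $k = 2$ back to
$\Nm_\Q$. First, a divisor $\sum_{D \in \Delta} a_D D$ has class zero in
$\Cl(X)_\Q$ if and only if there is $e \in \Mm_\Q$ with
$a_D = \langle \rho(D), e\rangle$ for all $D \in \Delta$
(see \cite[Proposition~4.1.1]{bri07}). Second, if the intersection
$\Cm_0$ of two polyhedral cones $\Cm_1, \Cm_2 \subseteq \Nm_\Q$ is a face
of both, then there is $e \in \Mm_\Q$ with
\begin{equation}
\label{eq:sep}
e|_{\Cm_1} \ge 0, \qquad e|_{\Cm_2} \le 0, \qquad
\Cm_1 \cap e^\perp = \Cm_0 = \Cm_2 \cap e^\perp
\end{equation}
(see \cite[Lemma~1.2.13]{cls}). In view of Theorem~\ref{th:ak} and
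Lemma~\ref{le:index}, the next statement proves Theorem~\ref{th:a2}.

\begin{lemma}
\label{le:two}
For $G$-orbits $Y_1, Y_2 \subseteq X$, we have
$\tau_{Y_1}^\circ \cap \tau_{Y_2}^\circ \ne \emptyset$ if and only if
their colored cones $(\Cm_1, \Fm_1)$ and $(\Cm_2, \Fm_2)$ intersect in a
common face.
\end{lemma}

\begin{proof}
Write $I_i \coloneqq I_{Y_i}$. The elements of $\tau_{Y_i}^\circ$ are the
classes of the effective divisors $E_i$ whose set of components is
exactly $\Delta \setminus I_i$. The differences $E_2 - E_1$ of such
divisors are precisely the sums $\sum_{D \in \Delta} a_D D$ whose
coefficients are positive on $I_1 \setminus I_2$, zero on $I_1 \cap I_2$,
and negative on $I_2 \setminus I_1$. Hence $\tau_{Y_1}^\circ$ meets
$\tau_{Y_2}^\circ$ if and only if some $e \in \Mm_\Q$ satisfies
\begin{equation}
\label{eq:sign}
\langle \rho(D), e \rangle \
\begin{cases}
> 0 & \text{for $D \in I_1 \setminus I_2$,}\\
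= 0 & \text{for $D \in I_1 \cap I_2$,}\\
< 0 & \text{for $D \in I_2 \setminus I_1$.}
\end{cases}
\end{equation}

If $e$ satisfies \eqref{eq:sign}, then \eqref{eq:sep} holds for
$\Cm_0 \coloneqq \cone(\rho(I_1 \cap I_2))$. Hence $\Cm_0$ equals
$\Cm_1 \cap \Cm_2$ and is a face of both cones. Moreover,
$I_i \cap \rho^{-1}(\Cm_0) = I_1 \cap I_2$, and intersecting with $\Dm$
gives $\Fm_i \cap \rho^{-1}(\Cm_0) = \Fm_1 \cap \Fm_2$ for $i = 1, 2$.

Conversely, assume that the colored cones intersect in a common face.
Choose $e$ as in \eqref{eq:sep} for $\Cm_0 \coloneqq \Cm_1 \cap \Cm_2$.
To obtain \eqref{eq:sign}, it suffices to show that every
$D \in I_1 \cup I_2$ with $\rho(D) \in \Cm_0$ lies in $I_1 \cap I_2$. For
$D \in \Dm$, this follows from
$\Fm_i \cap \rho^{-1}(\Cm_0) = \Fm_1 \cap \Fm_2$. For $D \in \Gamma$, it
follows from Lemma~\ref{le:index}.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:horo}]
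Let $(\Cm_1, \Fm_1), (\Cm_2, \Fm_2) \in \Sigma$ and
$u \in (\Cm_1 \cap \Cm_2)^\circ$. Since $\Vm = \Nm_\Q$,
Theorem~\ref{th:lv}(ii) and (iii) show that the face $(\Cm_0, \Fm_0)$ of
$(\Cm_i, \Fm_i)$ with $u \in \Cm_0^\circ$ is the same for $i = 1, 2$.
A face of $\Cm_1$ which contains $u$ contains all of
$\Cm_1 \cap \Cm_2$, so that $\Cm_0 = \Cm_1 \cap \Cm_2$. Finally,
$\Fm_0 \subseteq \Fm_1 \cap \Fm_2 \subseteq
\Fm_1 \cap \rho^{-1}(\Cm_0) = \Fm_0$, and Theorem~\ref{th:a2} applies.
\end{proof}

\begin{thebibliography}{ADHL15}

\bibitem[ADHL15]{adhl}
I.~Arzhantsev, U.~Derenthal, J.~Hausen, and A.~Laface,
\emph{Cox rings}, Cambridge Studies in Advanced Mathematics, vol.~144,
Cambridge University Press, 2015.

\bibitem[AS26]{as26}
I.~Arzhantsev and K.~Shakhmatov,
\emph{Automorphisms of toric varieties and Gale duality},
preprint, 2026, arXiv:2609.09051.

\bibitem[Baz13]{baz13}
I.~Bazhov,
\emph{On orbits of the automorphism group on a complete toric variety},
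Beitr. Algebra Geom. \textbf{54} (2013), arXiv:1110.4275.

\bibitem[Ben13]{ben13}
O.~Benoist,
\emph{Quasi-projectivity of normal varieties},
Int. Math. Res. Not. (2013), arXiv:1112.0975.

\bibitem[BH04]{bh04}
F.~Berchtold and J.~Hausen,
\emph{Bunches of cones in the divisor class group -- a new combinatorial
language for toric varieties},
Int. Math. Res. Not. (2004), arXiv:math/0304055.

\bibitem[Bri07]{bri07}
M.~Brion,
\emph{The total coordinate ring of a wonderful variety},
J. Algebra \textbf{313} (2007), 61--99.

\bibitem[CLS11]{cls}
D.~Cox, J.~Little, and H.~Schenck,
\emph{Toric varieties}, Graduate Studies in Mathematics, vol.~124,
American Mathematical Society, 2011.

\bibitem[CR26]{cr26}
A.~Chernov and K.~Rolgin,
\emph{On orbits of the automorphism group of toroidal spherical
varieties}, preprint, 2026, arXiv:2609.35683.

\bibitem[Gag17]{gag}
G.~Gagliardi,
\emph{Spherical varieties with the $A_k$-property},
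Math. Res. Lett. \textbf{24} (2017), arXiv:1303.5611.

\bibitem[Gro61]{ega2}
A.~Grothendieck,
\emph{\'El\'ements de g\'eom\'etrie alg\'ebrique. II},
Publ. Math. Inst. Hautes \'Etudes Sci. \textbf{8} (1961).

\bibitem[Hau04]{hau04}
J.~Hausen,
\emph{Geometric invariant theory based on Weil divisors},
Compos. Math. \textbf{140} (2004), arXiv:math/0301204.

\bibitem[KKLV89]{kklv}
F.~Knop, H.~Kraft, D.~Luna, and Th.~Vust,
\emph{Local properties of algebraic group actions},
Algebraische Transformationsgruppen und Invariantentheorie,
DMV Sem., vol.~13, Birkh\"auser, 1989, pp.~63--76.

\bibitem[Kno91]{kno91}
F.~Knop,
\emph{The Luna-Vust theory of spherical embeddings},
Proceedings of the Hyderabad Conference on Algebraic Groups,
Manoj Prakashan, 1991, pp.~225--249.

\bibitem[LV83]{lv83}
D.~Luna and Th.~Vust,
\emph{Plongements d'espaces homog\`enes},
Comment. Math. Helv. \textbf{58} (1983), 186--245.

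\bibitem[W{\l}o93]{wlo93}
J.~W{\l}odarczyk,
\emph{Embeddings in toric varieties and prevarieties},
J. Algebraic Geom. \textbf{2} (1993), 705--726.

\bibitem[W{\l}o99]{wlo99}
J.~W{\l}odarczyk,
\emph{Maximal quasiprojective subsets and the Kleiman-Chevalley
quasiprojectivity criterion},
J. Math. Sci. Univ. Tokyo \textbf{6} (1999), 41--47.

\end{thebibliography}

\end{document}
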